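\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\OO{\mathcal{O}}
\def\MM{\mathcal{M}}
\def\Sym{\operatorname{Sym}}
\def\End{\operatorname{End}}
\def\Gr{\operatorname{Gr}}
\def\me{\widetilde{\alpha}}

\begin{document}

\begin{center}
{\LARGE\bf Finiteness of families of hypersurfaces\\[2mm] with mild degenerations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove Shafarevich finiteness for complete curves in the space of degree $d\ge 3$ hypersurfaces of $\PP^{n+1}$ all of whose members have minimal exponent at least $\frac{n+2}{d}$. Nothing is assumed about the monodromy or about the singularities of the total space. The singular members may have non-isolated singularities, and in large degree they may be non-reduced. For families with such fibers in an arbitrary projective bundle, we attach to the Harder--Narasimhan filtration a single homogeneous form, and we prove that it determines the family up to finitely many possibilities. For a Thom--Sebastiani sum of a positive family and a constant polynomial, this form is the constant summand.
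\end{abstract}

\section{Introduction}
\label{intro}

Fix integers $n\ge 1$ and $d\ge 3$, and put $N:=n+2$. Let $B$ be a smooth connected complex projective curve, $\Sigma\subseteq B$ a finite set and $B^\circ:=B\setminus\Sigma$. A \textit{family of hypersurfaces over $(B,\Sigma)$} consists of a vector bundle $E$ of rank $N$, a line bundle $M$ and a nowhere vanishing section
$$
f\in H^0(B,\Sym^dE\otimes M)
$$
such that $X_b:=\{f_b=0\}\subseteq\PP(E_b)\simeq\PP^{n+1}$ is smooth for every $b\in B^\circ$. Here $E$ is the bundle of linear forms. Two families are \textit{equivalent} if an isomorphism of their projective bundles over $B^\circ$ carries one onto the other.

The \textit{geometric Shafarevich problem} asks which classes of families are finite once $(B,\Sigma)$ is fixed. For curves of a given genus at least two, all non-isotrivial families form a finite set by Parshin \cite{Par68} and Arakelov \cite{Ara71}. In higher dimension, families of canonically polarized manifolds with a given Hilbert polynomial are bounded \cite{KL10}, but Viehweg and Zuo \cite{VZ05} found non-isotrivial families of hypersurfaces that deform. Engel, Lin and Tayou \cite{ELT24} proved finiteness for the non-isotrivial families of hypersurfaces that are Hodge generic.

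We replace the condition on the Hodge structure by a condition on the singular fibers. We call a hypersurface $X\subseteq\PP^{n+1}$ \textit{mild} if its minimal exponent (see Section \ref{subme}) satisfies
\begin{equation}
\label{eqmild}
\me(X)\ge \frac{n+2}{d},
\end{equation}
and we call a family mild if all its fibers are. When $d\ge n+2$, this says that the pair $(\PP^{n+1},\frac{n+2}{d}X)$ is log canonical. It then holds for every normal crossing hypersurface, and for every hypersurface without points of multiplicity greater than $\frac{d}{n+2}$. The \textit{weights} of a family are the numbers $\mu+\frac{1}{d}\deg M$, where $\mu$ runs over the Harder--Narasimhan slopes of $E$.

\begin{theorem}
\label{thmA}
Up to equivalence, there are only finitely many mild families over $(B,\Sigma)$ whose weights are all positive. In particular, the non-constant morphisms $B\rightarrow|\OO_{\PP^{n+1}}(d)|$ that send $B^\circ$ to smooth hypersurfaces and $\Sigma$ to mild hypersurfaces define only finitely many equivalence classes of families.
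\end{theorem}

The second assertion is the case where $E$ is trivial and $\deg M>0$. The theorem applies, for instance, to mild families with automorphisms, where the monodromy may be far from irreducible. The bound \eqref{eqmild} is close to optimal, since for $n\ge2$ and $d\ge4$ the statement fails with $\frac nd$ in place of $\frac{n+2}{d}$ (Example \ref{exsharp}). The same bound is known as a criterion for GIT semistability, by Hacking \cite{Hac04} for the log canonical threshold and by Park \cite{Park25} for the minimal exponent.

Without positivity one meets the Thom--Sebastiani sums $g_b(x)+h(y)$, in which the constant summand $h$ can be moved freely. Our second result isolates, in any family, the part that plays the role of $h$. Given $b\in B$, take a basis of $E_b$ adapted to the Harder--Narasimhan filtration, so that every variable, and hence every monomial, has a weight. No monomial of negative weight occurs in $f_b$. The sum $f_b^0$ of its terms of weight zero is well defined up to a linear change of variables, and we call it the \textit{leading form} of the family at $b$ (see Definition \ref{deflead}).

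\begin{theorem}
\label{thmB}
Let $b_0\in B^\circ$ and let $h$ be a form of degree $d$ in $n+2$ variables, possibly zero. Up to equivalence, there are only finitely many mild families over $(B,\Sigma)$ whose leading form at $b_0$ is $h$.
\end{theorem}

Theorem \ref{thmA} is contained in the case $h=0$. That case also covers all mild families for which no sum of $d$ weights vanishes. When the weights are non-negative, the leading form is the equation of a linear section of $X_{b_0}$, so a single linear section of a single fiber determines the family up to finite ambiguity. These results do not classify all non-rigid families. We do not treat fibers that violate \eqref{eqmild}, and we do not prove that a non-isotrivial family which deforms has to be a Thom--Sebastiani sum.

The proof starts from the observation of Faltings \cite{Fal83} and Peters \cite{Pet90} that a deformation with fixed $\Sigma$ gives a flat endomorphism of type $(-1,1)$ of the variation of Hodge structure. The usual way to conclude is to show that the monodromy admits no such endomorphism. We work instead with the adjoint endomorphism on the cohomology of the Milnor fiber $\{f_b=1\}$. There the volume form spans a Hodge piece of rank one, and the adjoint becomes a linear functional on $\Sym^dE$ over $B^\circ$. We express this functional as a quotient of two periods. Condition \eqref{eqmild} lets us choose the denominator so that it does not vanish on the singular fiber. The functional therefore extends to $B$ (Theorem \ref{thmphi}), and a comparison of slopes finishes the argument.

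Section \ref{sec2} collects what we need about Milnor fibers and minimal exponents. In Section \ref{sec3} we study the volume form of a mild hypersurface and deduce a bound of Arakelov type. The functional is constructed in Section \ref{sec4}. Section \ref{sec5} contains the proofs of Theorems \ref{thmA} and \ref{thmB}, and Section \ref{sec6} shows by examples that their hypotheses are needed.

\section{Preliminaries}
\label{sec2}

\subsection{Cohomology of the Milnor fiber}

Write $\C[x]=\C[x_0,\ldots,x_{n+1}]$. For a non-zero $f\in\C[x]_d$ let $J^f$ be its Jacobian ideal and $R^f:=\C[x]/J^f$. The space $J^f_d$ consists of the forms $\xi f$ with $\xi=\sum a_{ij}x_i\frac{\partial}{\partial x_j}$, so it is the tangent space to the $\mathrm{GL}_N$-orbit of $f$.

\begin{definition}
The \textit{Milnor fiber} of $f$ is the smooth affine variety $Y_f:=\{f=1\}\subseteq\C^N$. Its \textit{volume form} is the restriction of
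$$
\Omega:=\sum_{i=0}^{n+1}(-1)^ix_i\,dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_{n+1}.
$$
\end{definition}

Let $\gamma$ be a compact $(n+1)$-cycle on $Y_{f_0}$, where $f_0$ may be singular. For $f$ close to $f_0$, the map $x\mapsto f(x)^{-1/d}x$ sends $\gamma$ to a cycle $\gamma_f$ on $Y_f$. For $P\in\C[x]_{kd}$ we have
\begin{equation}
\label{eqperiod}
\int_{\gamma_f}P\Omega=\int_\gamma\frac{P\Omega}{f^{k+\frac Nd}},
\end{equation}
where the branch of the root is the one close to $1$. In particular these periods are holomorphic functions of $f$ near $f_0$.

Assume now that $X=\{f=0\}$ is smooth. The group $\mu_d$ acts on $Y_f$ by scalars. Let $H_f\subseteq H^{n+1}(Y_f,\Q)$ be the invariant part if $d$ divides $N$, and the sum of the non-trivial isotypic components otherwise. In the first case $H_f$ is a Tate twist of the primitive cohomology of $X$. In the second it is the primitive cohomology of $\{f(x)=z^d\}\subseteq\PP^{n+2}$. In either case it is a pure polarized Hodge structure. Let $H_f^\chi\subseteq H_f\otimes\C$ be the eigenspace of the character $\zeta\mapsto\zeta^N$.

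\begin{theorem}[Griffiths \cite{Gri69}, Steenbrink \cite{Ste77}]
\label{thmGS}
There is an integer $p$, depending only on $n$ and $d$, such that $F^{p+1}H_f^\chi=0$ and
$$
F^{p-k}H_f^\chi=\{[P\Omega]: P\in\C[x]_{kd}\}\qquad\text{for all }k\ge0.
$$
The map $P\mapsto[P\Omega]$ induces an isomorphism $R^f_{kd}\simeq\Gr_F^{p-k}H_f^\chi$.
\end{theorem}

\begin{remark}
\label{rmkhiggs}
In a holomorphic family of smooth forms the spaces $H_f$ make up a polarized variation of Hodge structure $\HH$. By \eqref{eqperiod}, its Higgs field $\theta(\partial)$ in a direction $\partial$ acts on $R^f_{kd}$ as multiplication by $-(k+\frac Nd)\,\partial f$.
\end{remark}

\subsection{Minimal exponent}
\label{subme}

Let $D\neq0$ be an effective divisor on a smooth variety, with local equation $u$. Its \textit{minimal exponent} at a point of $D$ is the smallest root of $b_u(-s)/(1-s)$, where $b_u$ is the local Bernstein--Sato polynomial \cite{Sai94}. It is infinite at the smooth points. We denote by $\me(D)$ the minimum over all points. The log canonical threshold of $D$ is $\min\{1,\me(D)\}$. At an isolated weighted homogeneous singularity of degree one, the minimal exponent is the sum of the weights of the variables.

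For a rational number $0<\alpha\le 1$, the $\mathcal D$-module $\OO[\frac1u]\,u^{-\alpha}$ is a filtered direct summand of a mixed Hodge module. We index its Hodge filtration so that it starts with $F_0$.

\begin{theorem}[Musta\c{t}\u{a}--Popa]
\label{thmMP}
With this notation the following hold.
\begin{itemize}
\item[(i)] The minimal exponent at a point does not increase under restriction to a smooth hypersurface not contained in $D$. It is lower semicontinuous in families.
\item[(ii)] If $\me(D)\ge k+\alpha$ for an integer $k\ge0$, then
$$
F_i\big(\OO[\tfrac1u]\,u^{-\alpha}\big)=\OO\cdot u^{-\alpha-i}\qquad\text{for }0\le i\le k.
$$
\end{itemize}
\end{theorem}

Item (i) is \cite[Theorem E]{MP20}. For $k=0$, item (ii) follows from the description of $F_0$ by the multiplier ideal of $(\alpha-\varepsilon)D$ in \cite[Proposition 9.1]{MP19}. For $k\ge1$ the divisor is reduced, and it is \cite[Corollary C]{MP20}. By (i), mild hypersurfaces form a Zariski open subset of $|\OO_{\PP^{n+1}}(d)|$.

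\section{The volume form of a mild hypersurface}
\label{sec3}

In this section we show that, in a mild degeneration, the class of the volume form survives on the singular fiber and its Hodge norm grows more slowly than any power. The non-vanishing of this class is a familiar question in the study of the root $-\frac Nd$ of the Bernstein--Sato polynomial, see \cite{Wal05}. Throughout the section we write
$$
\frac Nd=k+\alpha,\qquad k\in\mathbb Z_{\ge0},\quad 0<\alpha\le1.
$$

\begin{prop}
\label{propnonexact}
If $X=\{f=0\}$ is mild, then $[\Omega]\neq0$ in $H^{n+1}(Y_f,\C)$.
\end{prop}

\begin{proof}
The projection $Y_f\rightarrow\PP^{n+1}\setminus X$ is an \'etale $\mu_d$-cover. The eigenspace of $H^{n+1}(Y_f,\C)$ that contains $[\Omega]$ is the de Rham cohomology of the $\mathcal D$-module $\MM$ on $\PP^{n+1}$ whose local sections are the homogeneous expressions $P/f^{\alpha+i}$ of degree zero. By Theorem \ref{thmMP} (ii) we have $F_i\MM\simeq\OO((\alpha+i)d)$ for $0\le i\le k$. Hence one step of the Hodge filtration on the de Rham complex of $\MM$ is
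\begin{equation}
\label{eqC}
\Omega^{n+1-k}(N-kd)\longrightarrow\cdots\longrightarrow\Omega^{n}(N-d)\longrightarrow\Omega^{n+1}(N),
\end{equation}
with the last term in degree $n+1$. By strictness of projective direct images \cite[Theorem 2.14]{Sai90}, the hypercohomology of \eqref{eqC} injects into the de Rham cohomology of $\MM$.

All twists in \eqref{eqC} are positive, so its terms have no higher cohomology by Bott's formula. The same formula gives $H^0(\Omega^n(N-d))=0$. Thus the hypercohomology in degree $n+1$ is $H^0(\Omega^{n+1}(N))$. This is the line spanned by $\Omega/f^{N/d}$, which restricts to the volume form on $Y_f$.
\end{proof}

\begin{prop}
\label{propnorm}
Consider a mild family with $M=\OO_B$. Let $s$ be a local coordinate at $\beta\in\Sigma$, and define $\Omega$ by means of a frame of $E$ near $\beta$. Then the Hodge norm of $[\Omega]\in H^\chi_{f_s}$ is $O(|s|^{-\varepsilon})$ for every $\varepsilon>0$.
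\end{prop}

\begin{proof}
Let $\pi:\PP(E)\rightarrow B$ be the projection and $\mathcal X\subseteq\PP(E)$ the total space of the family. By Theorem \ref{thmMP} (i) we have $\me(\mathcal X)\ge k+\alpha$. Define $\MM$ on $\PP(E)$ as in the previous proof. By Theorem \ref{thmMP} (ii), the form $\Omega/f^{N/d}$ is a section of $\Omega^{n+1}_{\PP(E)/B}\otimes F_k\MM$ over a full neighbourhood of $\pi^{-1}(\beta)$.

Consequently $[\Omega]$ is a section, near $\beta$, of a step $F_\ell\mathcal N$ of the Hodge filtration on $\mathcal N:=\mathcal H^0\pi_+\MM$. This step is the one computed by the relative version of \eqref{eqC}. Over $B^\circ$ the module $\mathcal N$ is the variation $\HH^\chi$, and $F_\ell\mathcal N$ is the line spanned by $[\Omega]$. Moreover $F_{\ell-1}\mathcal N$ vanishes over $B^\circ$, because $H^0(\Omega^{n+1}(N-d))=0$.

Let $\iota:B^\circ\hookrightarrow B$. The adjunction morphism $\mathcal N\rightarrow\iota_*\iota^*\mathcal N$ respects the Hodge filtrations. The first non-zero Hodge step of $\iota_*\iota^*\mathcal N$ lies in $s^{-1}$ times Deligne's extension with residues in $[0,1)$, see \cite[\S3.b]{Sai90}. By the norm estimates of \cite{Sch73} we obtain $\|[\Omega]\|=O(|s|^{-2})$.

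Finally, pull the family back along a finite cover of $B$ that is given by $s=u^m$ at some point over $\beta$. The new family has the same fibers, so it is mild. Applying the previous bound to it gives $\|[\Omega]\|=O(|u|^{-2})=O(|s|^{-2/m})$, and $m$ is arbitrary.
\end{proof}

The next bound is obtained by the standard argument with the kernel of the Higgs field \cite{Zuo00}.

\begin{cor}
\label{corarakelov}
Let $g$ be the genus of $B$. Every mild family with $M=\OO_B$ satisfies
$$
\deg E\le N\cdot\max\{0,\ 2g-2+\#\Sigma\}.
$$
\end{cor}

\begin{proof}
The volume form defines an isomorphism $\det E|_{B^\circ}\simeq F^p\HH^\chi$. Let $j\ge0$ be the largest integer such that $\theta^j[\Omega]$ is not identically zero. Since $R^f$ vanishes in degrees greater than $N(d-2)$, we have $j\le N$. Put $L:=\det E\otimes T_B(-\log\Sigma)^{\otimes j}$. Then $\theta^j$ gives a non-zero map
$$
L|_{B^\circ}\longrightarrow\ker\theta\subseteq\Gr_F^{p-j}\HH^\chi.
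$$
Let $e$ be the image of a local frame of $L$. By Griffiths' curvature formula, $\log\|e\|$ is subharmonic on $B^\circ$. Near a point of $\Sigma$ the operator $\theta(s\frac{\partial}{\partial s})$ has bounded Hodge norm, so $\|e\|=O(|s|^{-\varepsilon})$ for every $\varepsilon>0$ by Proposition \ref{propnorm}. Therefore $\log\|e\|$ extends as a subharmonic function across $\Sigma$. This gives $L$ a singular metric with semi-negative curvature, and so $\deg L\le0$.
\end{proof}

\section{Periods and deformations}
\label{sec4}

In this section we turn a deformation of a family into a linear functional defined on the whole of $B$. The only property of the singular fibers that we use is the conclusion of Proposition \ref{propnonexact}.

Let $\Delta$ be a disc with coordinate $\tau$, let $\mathcal E$ be a holomorphic vector bundle of rank $N$ on $B\times\Delta$, and let $f\in H^0(\Sym^d\mathcal E)$ be a nowhere vanishing section that defines smooth hypersurfaces over $B^\circ\times\Delta$. Write $E_\tau:=\mathcal E|_{B\times\{\tau\}}$. In a local frame put
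$$
t:=\frac{\partial f}{\partial\tau}.
$$
A change of frame modifies $t$ by an element of $J^f_d$.

\begin{theorem}
\label{thmphi}
Assume that the volume form is not exact on the Milnor fiber of $f_{\beta,\tau}$ for any $(\beta,\tau)\in\Sigma\times\Delta$. Then for every $\tau$ in a dense subset of $\Delta$ there is a morphism of vector bundles
$$
\varphi:\Sym^dE_\tau\longrightarrow\OO_B
$$
with the following properties.
\begin{itemize}
\item[(i)] It vanishes on $J^f_d$ at every point of $B^\circ$.
\item[(ii)] The function $\varphi(t)$ is constant on $B^\circ$. If it is zero, then $t\in J^f_d$ at every point of $B^\circ\times\{\tau\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\HH$ be the variation on $B^\circ\times\Delta$ given by Remark \ref{rmkhiggs}. Its restrictions $\HH_\tau$ to the curves $B^\circ\times\{\tau\}$ all have the same underlying local system.

\medskip
\noindent\textit{Step 1: a flat endomorphism.} By \cite[Proposition 1.13]{Del87} the complex local system decomposes as
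\begin{equation}
\label{eqdec}
\HH_\C=\bigoplus_iV_i\otimes W_i,
\end{equation}
where the $V_i$ are pairwise non-isomorphic irreducible local systems on $B^\circ$ and the $W_i$ are vector spaces. Each $V_i$ carries a polarizable complex variation of Hodge structure, unique up to a shift of the bigrading. We fix one, of the same weight as $\HH$. By the same result, for every $\tau$ there are unique decompositions $W_i=\bigoplus_aW_{i,\tau}^{a,-a}$ that make \eqref{eqdec} a decomposition of the variation $\HH_\tau$.

Let $Q$ be the smooth endomorphism of $\HH_\C$ that acts as multiplication by $r$ on the Hodge component of type $(r,*)$. We get
$$
Q=Q'+q_\tau,\qquad q_\tau\in\bigoplus_i\End(W_i),
$$
where $Q'$ comes from the $V_i$ and does not depend on $\tau$, while $q_\tau$ acts as $a$ on $W_{i,\tau}^{a,-a}$. In particular $q_\tau$ is a smooth function of $\tau$.

Put $\vartheta:=\theta(\frac{\partial}{\partial\tau})$, and let $\vartheta^*$ be its adjoint for the Hodge metric. The flat derivative in the direction $\frac{\partial}{\partial\bar\tau}$ is the sum of $\vartheta^*$, which has type $(1,-1)$, and of an operator that preserves the Hodge decomposition. Therefore
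\begin{equation}
\label{eqadj}
\frac{\partial q_\tau}{\partial\bar\tau}=[\vartheta^*,Q]=-\vartheta^*.
\end{equation}
Thus, for each fixed $\tau$, the operator $\vartheta^*$ is a flat endomorphism on $B^\circ$. It commutes with $\mu_d$.

\medskip
\noindent\textit{Step 2: the functional on $B^\circ$.} Fix $\tau$. By Theorem \ref{thmGS}, $\vartheta^*$ kills $F^p\HH^\chi$ and maps $F^{p-1}\HH^\chi$ into the line spanned by $[\Omega]$. We define $\varphi$ on $B^\circ$ by
\begin{equation}
\label{eqphi}
\vartheta^*[P\Omega]=\varphi(P)\,[\Omega],\qquad P\in\Sym^dE_\tau.
\end{equation}
This does not depend on the frame used to define $\Omega$. Since $\vartheta^*$ is flat and both classes vary holomorphically, $\varphi$ is holomorphic. If $P\in J^f_d$ then $[P\Omega]\in F^p$, which proves (i).

By Remark \ref{rmkhiggs} we have $\vartheta[\Omega]\equiv-\frac Nd[t\,\Omega]$ modulo $F^p$. Applying $\vartheta^*$ and pairing with $[\Omega]$ we obtain
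$$
\varphi(t)=-\frac dN\cdot\frac{\|\vartheta[\Omega]\|^2}{\|[\Omega]\|^2}.
$$
This function is holomorphic and real, hence constant. If it vanishes then $\vartheta[\Omega]=0$, which means $t\in J^f_d$ by Theorem \ref{thmGS}. This proves (ii). It remains to extend $\varphi$ across $\Sigma$.

\medskip
\noindent\textit{Step 3: cycles coming from a singular fiber.} Let $\beta\in\Sigma$, with local coordinate $s$. Let $\Psi_\beta$ be the rational vector space of multivalued flat sections of $\HH^\vee$ near $\beta$ on which the local monodromy is unipotent. This space does not depend on $\tau$, but each $\tau$ endows it with a limit mixed Hodge structure. The transport of cycles $\gamma\mapsto\gamma_f$ used in \eqref{eqperiod} defines a map
\begin{equation}
\label{eqsp}
H_{n+1}(Y_{f_{\beta,\tau}},\Q)\longrightarrow\Psi_\beta.
\end{equation}
Let $\Gamma_{\beta,\tau}$ be its image.

We claim that $\Gamma_{\beta,\tau}$ is a mixed Hodge substructure for the structure attached to $\tau$. For fixed $\tau$ the Milnor fibers form a smooth algebraic morphism $\rho:\mathcal Y\rightarrow B$. By Poincar\'e duality, and up to a Tate twist, \eqref{eqsp} is the natural map from the stalk of $R^{n+1}\rho_!\Q$ at $\beta$ to its unipotent nearby cycles, followed by a projector coming from $\mu_d$. Both are morphisms of mixed Hodge structures by \cite{Sai90}. The claim follows.

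Let $D_\tau\in\End(\Psi_\beta\otimes\C)$ act as multiplication by $r$ on the summand $I^{r,r'}$ of Deligne's bigrading. By functoriality of that bigrading, $D_\tau$ preserves $\Gamma_{\beta,\tau}\otimes\C$. The spaces $I^{r,r'}$ are given by a universal formula in the three filtrations $W$, $F$ and $\overline F$. The limit filtrations are direct sums over the summands $V_i^\vee\otimes(W_{i,\tau}^{a,-a})^\vee$ dual to \eqref{eqdec}. On each summand they are the limit filtrations of $V_i^\vee$, which do not depend on $\tau$, shifted by $(-a,a)$. Hence
\begin{equation}
\label{eqD}
D_\tau=D'-q_\tau^\vee,
\end{equation}
where $D'$ is independent of $\tau$ and $q_\tau^\vee$ is the transpose of $q_\tau$.

The tuple of rational subspaces $(\Gamma_{\beta,\tau})_{\beta\in\Sigma}$ takes only countably many values. By Baire's theorem, every non-empty open subset of $\Delta$ contains a disc $\Delta'$ with a dense subset $A\subseteq\Delta'$ on which this tuple has a constant value $(\Gamma_\beta)_\beta$. Fix $\tau_0\in A$. By \eqref{eqD}, the operator $q_\tau^\vee-q_{\tau_0}^\vee$ preserves every $\Gamma_\beta\otimes\C$ when $\tau\in A$. By continuity it does so for all $\tau\in\Delta'$. Differentiating in $\bar\tau$ and using \eqref{eqadj}, we conclude that
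\begin{equation}
\label{eqstable}
(\vartheta^*)^\vee(\Gamma_{\beta,\tau}\otimes\C)\subseteq\Gamma_{\beta,\tau}\otimes\C\qquad\text{for all }\beta\in\Sigma
\end{equation}
whenever $\tau\in A$. So \eqref{eqstable} holds on a dense subset of $\Delta$.

\medskip
\noindent\textit{Step 4: extension across $\Sigma$.} Take $\tau$ satisfying \eqref{eqstable}, a point $\beta\in\Sigma$ and a frame of $E_\tau$ near $\beta$. By \eqref{eqperiod}, the period of any form $P\Omega$ with $P\in\C[x]_{kd}$ over an element of $\Gamma_{\beta,\tau}\otimes\C$ is holomorphic at $s=0$. Since the volume form is not exact on the Milnor fiber of $f_{\beta,\tau}$, there is $\gamma\in\Gamma_{\beta,\tau}$ such that $\int_\gamma\Omega$ does not vanish at $s=0$. Put $\gamma':=(\vartheta^*)^\vee\gamma$, which lies in $\Gamma_{\beta,\tau}\otimes\C$ by \eqref{eqstable}. Evaluating \eqref{eqphi} on $\gamma$ gives
$$
\varphi(P)=\frac{\int_{\gamma'}P\Omega}{\int_\gamma\Omega}\qquad\text{for all }P\in\C[x]_d.
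$$
The right hand side is holomorphic at $s=0$, and so $\varphi$ extends to $B$.
\end{proof}

\section{Leading forms and finiteness}
\label{sec5}

In this section we combine Corollary \ref{corarakelov} and Theorem \ref{thmphi} with the Harder--Narasimhan filtration. For the standard facts on semistable bundles in characteristic zero, on relative filtrations and on boundedness we refer to \cite{HL10}.

Let $(E,M,f)$ be a family. Choose a local frame $x_0,\ldots,x_{n+1}$ of $E$ adapted to its Harder--Narasimhan filtration, and a local frame of $M$. Let $w_i$ be the weight of the graded piece to which $x_i$ belongs. The weight of a monomial $x^a$ is $\sum a_iw_i$. The monomials of weight at least $c$ span a subbundle of $\Sym^dE\otimes M$ that does not depend on the frame.

Tensor products and symmetric powers of semistable bundles are semistable. So the graded piece of weight $c$ of this filtration is semistable of slope $c$, and we have the following two facts.
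\begin{itemize}
\item[(a)] A global section of $\Sym^dE\otimes M$ involves no monomial of negative weight.
\item[(b)] A morphism $\Sym^dE\otimes M\rightarrow\OO_B$ kills every monomial of positive weight.
\end{itemize}

\begin{definition}
\label{deflead}
The \textit{leading form} $f^0_b$ is the sum of the terms of weight zero of $f_b$. By (a) it is the image of $f_b$ in the graded piece of weight zero, so its $\mathrm{GL}_N$-orbit is independent of the frames. We say that the leading form is $h$ if $h$ lies in this orbit.
\end{definition}

\begin{remark}
\label{rmkroot}
Replacing $(E,M)$ by $(E\otimes L,M\otimes L^{-d})$ changes neither the hypersurfaces, nor the weights, nor the leading forms. Fix once and for all a connected smooth cover $\nu:B'\rightarrow B$ of degree $d$, possibly ramified. Pulling back to $(B',\nu^{-1}\Sigma)$ preserves mildness and leading forms, and multiplies the weights by $d$. The bundle $\nu^*M$ has a $d$-th root. After this pull-back we may therefore assume that $M$ is trivial.
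\end{remark}

\begin{prop}
\label{propbounded}
The weights of all mild families over $(B,\Sigma)$ lie in a bounded interval.
\end{prop}

\begin{proof}
Let $\bar w:=\frac1N\sum w_i$. By Remark \ref{rmkroot} and Corollary \ref{corarakelov}, $\bar w$ is bounded above by a constant independent of the family.

Take $b\in B^\circ$. A smooth form of degree $d\ge3$ is GIT stable \cite[Proposition 4.2]{MFK94}. Hence, in any basis, the point $(\frac dN,\ldots,\frac dN)$ lies in the interior of the Newton polytope of $f_b$ inside the hyperplane $\sum a_i=d$. There are finitely many such polytopes, so they all contain a ball of a fixed radius $\epsilon>0$ around that point. By (a), the function $a\mapsto\sum a_iw_i$ is non-negative on this ball. Thus
$$
\epsilon\Big(\sum_i(w_i-\bar w)^2\Big)^{1/2}\le d\,\bar w .
$$
It follows that $\bar w\ge0$ and that every $w_i$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
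By twisting we may assume $0\le\deg M<d$. Proposition \ref{propbounded} then bounds the slopes of $E$. So all the triples $(E,M,f)$ under consideration occur in an algebraic family over a scheme of finite type. After stratifying this scheme, the Harder--Narasimhan filtrations are given by subbundles with constant slopes on each stratum. The conditions that $f$ be nowhere zero, smooth over $B^\circ$, mild over $\Sigma$ and of leading form $h$ at $b_0$ are constructible. Hence the families in the statement are parametrized by finitely many smooth connected varieties, each carrying a relative Harder--Narasimhan filtration. It is enough to show that the families parametrized by a holomorphic disc $\Delta$ in one of these varieties are all equivalent.

We first prove that
\begin{equation}
\label{eqtrivial}
t=\frac{\partial f}{\partial\tau}\in J^f_d\qquad\text{at every point of }B^\circ\times\Delta.
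\end{equation}
This can be checked after pulling back to $B'$. A $d$-th root of $\nu^*M$ can be chosen holomorphically in $\tau\in\Delta$, because multiplication by $d$ on the Picard scheme is \'etale. So we may assume that $M$ is trivial. By Proposition \ref{propnonexact}, Theorem \ref{thmphi} applies. Let $\tau$ belong to the dense set given by that theorem, and let $\varphi$ be the corresponding functional.

Choose a frame near $(b_0,\tau)$ adapted to the relative filtration. By (a), applied to all nearby parameters, neither $f$ nor $t$ has terms of negative weight. The part of weight zero of $t$ at $b_0$ is $\partial f^0_{b_0}/\partial\tau$. As $f^0_{b_0}$ stays in the orbit of $h$, there is a linear vector field $\xi=\sum a_{ij}x_i\frac{\partial}{\partial x_j}$ with
$$
\frac{\partial f^0_{b_0}}{\partial\tau}=\xi f^0_{b_0}.
$$
Taking the part of weight zero of this identity, we may assume that $a_{ij}=0$ whenever $w_i\neq w_j$. Then $t-\xi f$ has only terms of positive weight at $(b_0,\tau)$. By (b) and Theorem \ref{thmphi} (i), at this point
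$$
\varphi(t)=\varphi(t-\xi f)+\varphi(\xi f)=0.
$$
Theorem \ref{thmphi} (ii) gives $t\in J^f_d$ along $B^\circ\times\{\tau\}$. These values of $\tau$ are dense, and $J_d^f$ is a subbundle over $B^\circ\times\Delta$. This proves \eqref{eqtrivial}.

We return to the original curve $B$. The partial derivatives of a smooth form of degree $d\ge3$ have no linear syzygies. So, in local frames of $\mathcal E$ and $M$, there is a unique linear vector field $\eta$ with $t=\eta f$, and it is holomorphic. By uniqueness the fields $\frac{\partial}{\partial\tau}-\eta$ glue to a vector field on $\PP(\mathcal E)$ over $B^\circ\times\Delta$, tangent to the total hypersurface. Its flow is given by linear differential equations, so it exists over the whole disc. It provides a holomorphic projective isomorphism over $B^\circ$ between any two of our families.

The group $\mathrm{PGL}_N$ acts properly on the space of smooth hypersurfaces \cite{MFK94}. Thus the scheme of projective isomorphisms between two families is finite over $B^\circ$, and its holomorphic sections are algebraic. The families are therefore equivalent.
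\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If all weights are positive, there is no monomial of weight zero, and we apply Theorem \ref{thmB} with $h=0$. A non-constant morphism $B\rightarrow|\OO_{\PP^{n+1}}(d)|$ corresponds to a family with $E=\OO_B^N$ and $\deg M>0$, whose weights all equal $\frac1d\deg M$.
\end{proof}

Suppose that the weights are non-negative, and let $E_0$ be the Harder--Narasimhan quotient of $E$ of weight zero. Then $f^0_b$ is the equation of $X_b\cap\PP(E_{0,b})$. Forms in one variable, and binary cubics, have finitely many orbits. We obtain the following.

\begin{cor}
\label{cornef}
Up to equivalence, there are finitely many mild families over $(B,\Sigma)$ with non-negative weights and $\operatorname{rank}E_0\le1$. For $d=3$ the same holds with $\operatorname{rank}E_0\le2$.
\end{cor}

\section{Examples among Thom--Sebastiani sums}
\label{sec6}

In this section we test the hypotheses on sums of polynomials in separate variables, which are the standard source of non-rigid families (cf.\ \cite{VZ05}). Assume $n\ge2$ and $d\ge4$. Let $g_0+bg_1$ be a Lefschetz pencil of forms of degree $d$ in $x=(x_1,\ldots,x_n)$ with $g_1$ smooth, and let $h(y_1,y_2)$ be a binary form of degree $d$ with distinct roots.

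\begin{example}
\label{exsharp}
Consider the pencil
$$
f_b=g_0(x)+h(y)+b\,g_1(x),\qquad b\in\PP^1.
$$
Its set $\Sigma$ of singular values does not depend on $h$. At the finite singular values the minimal exponent is $\frac{n-1}{2}+\frac2d\ge\frac{n+2}{d}$. The fiber at infinity is the cone $\{g_1(x)=0\}$, of minimal exponent $\frac nd$. For $b\notin\Sigma$ we have $R^{f_b}=R^{g_0+bg_1}\otimes R^h$, so the space $R^h_d$, of dimension $d-3>0$, injects into $R^{f_b}_d$. Varying $h$ therefore produces infinitely many inequivalent pencils. Hence Theorem \ref{thmA} becomes false if the bound $\frac{n+2}{d}$ in \eqref{eqmild} is replaced by $\frac nd$.
\end{example}

\begin{example}
In the previous example put $b=u^d$, and near $u=\infty$ use the variables $x'=ux$. The equation becomes
$$
u^{-d}g_0(x')+h(y)+g_1(x'),
$$
so the fiber at infinity is now smooth. We obtain a mild family with $E=\OO_{\PP^1}(1)^{n}\oplus\OO_{\PP^1}^2$ and trivial $M$, whose leading form is $h$. As $h$ varies, these families fall into infinitely many equivalence classes. Thus the leading form has to be fixed in Theorem \ref{thmB}, and for $d\ge4$ the bound on the rank in Corollary \ref{cornef} is optimal.
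\end{example}

\begin{thebibliography}{99}

\bibitem{Ara71}
S.~Ju. Arakelov.
\newblock Families of algebraic curves with fixed degeneracies.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 35:1269--1293, 1971.

\bibitem{Del87}
P.~Deligne.
\newblock Un th\'eor\`eme de finitude pour la monodromie.
\newblock In {\em Discrete groups in geometry and analysis}, Progr. Math. 67, pages 1--19. Birkh\"auser, 1987.

\bibitem{ELT24}
P.~Engel, A.~Lin, and S.~Tayou.
\newblock Shafarevich's conjecture for families of hypersurfaces over function fields.
\newblock arXiv:2410.06387, 2024.

\bibitem{Fal83}
G.~Faltings.
\newblock Arakelov's theorem for abelian varieties.
\newblock {\em Invent. Math.}, 73:337--347, 1983.

\bibitem{Gri69}
P.~Griffiths.
\newblock On the periods of certain rational integrals I, II.
\newblock {\em Ann. of Math.}, 90:460--541, 1969.

\bibitem{Hac04}
P.~Hacking.
\newblock Compact moduli of plane curves.
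\newblock {\em Duke Math. J.}, 124:213--257, 2004.

\bibitem{HL10}
D.~Huybrechts and M.~Lehn.
\newblock {\em The geometry of moduli spaces of sheaves}.
\newblock Cambridge University Press, second edition, 2010.

\bibitem{KL10}
S.~Kov\'acs and M.~Lieblich.
\newblock Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture.
\newblock {\em Ann. of Math.}, 172:1719--1748, 2010.

\bibitem{MFK94}
D.~Mumford, J.~Fogarty, and F.~Kirwan.
\newblock {\em Geometric invariant theory}.
\newblock Springer, third edition, 1994.

\bibitem{MP19}
M.~Musta\c{t}\u{a} and M.~Popa.
\newblock Hodge ideals for $\Q$-divisors: birational approach.
\newblock {\em J. \'Ec. polytech. Math.}, 6:283--328, 2019.

\bibitem{MP20}
M.~Musta\c{t}\u{a} and M.~Popa.
\newblock Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent.
\newblock {\em Forum Math. Sigma}, 8:e19, 2020.

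\bibitem{Park25}
S.~G. Park.
\newblock The GIT stability and Hodge structures of hypersurfaces via minimal exponent.
\newblock Preprint, 2025.

\bibitem{Par68}
A.~N. Parshin.
\newblock Algebraic curves over function fields I.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 32:1191--1219, 1968.

\bibitem{Pet90}
C.~Peters.
\newblock Rigidity for variations of Hodge structure and Arakelov-type finiteness theorems.
\newblock {\em Compositio Math.}, 75:113--126, 1990.

\bibitem{Sai90}
M.~Saito.
\newblock Mixed Hodge modules.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 26:221--333, 1990.

\bibitem{Sai94}
M.~Saito.
\newblock On microlocal $b$-function.
\newblock {\em Bull. Soc. Math. France}, 122:163--184, 1994.

\bibitem{Sch73}
W.~Schmid.
\newblock Variation of Hodge structure: the singularities of the period mapping.
\newblock {\em Invent. Math.}, 22:211--319, 1973.

\bibitem{Ste77}
J.~Steenbrink.
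\newblock Intersection form for quasi-homogeneous singularities.
\newblock {\em Compositio Math.}, 34:211--223, 1977.

\bibitem{VZ05}
E.~Viehweg and K.~Zuo.
\newblock Complex multiplication, Griffiths--Yukawa couplings, and rigidity for families of hypersurfaces.
\newblock {\em J. Algebraic Geom.}, 14:481--528, 2005.

\bibitem{Wal05}
U.~Walther.
\newblock Bernstein--Sato polynomial versus cohomology of the Milnor fiber for generic hyperplane arrangements.
\newblock {\em Compositio Math.}, 141:121--145, 2005.

\bibitem{Zuo00}
K.~Zuo.
\newblock On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications.
\newblock {\em Asian J. Math.}, 4:279--301, 2000.

\end{thebibliography}

\end{document}
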